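\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb,url}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Cp}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\PP}{\mathfrak{p}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Bt}{\widetilde{\mathbf{B}}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\drig}{\mathrm{D}_{\mathrm{rig}}}
\newcommand{\dcris}{\mathrm{D}_{\mathrm{cris}}}
\newcommand{\ddr}{\mathrm{D}_{\mathrm{dR}}}
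\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\begin{document}

\title[Iwasawa cohomology along $p$-adic Lie extensions]
{Iwasawa cohomology of $(\phi,\Gamma)$-modules along $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Iwasawa cohomology of a family of $(\phi,\Gamma)$-modules over the Robba ring, taken along an arbitrary $p$-adic Lie extension, is a perfect complex over the distribution algebra, and that it satisfies base change and Tate duality. This extends the cyclotomic theorem of Kedlaya, Pottharst and Xiao to noncommutative towers. We deduce that the analytic Selmer groups of a supersingular elliptic curve over a false Tate curve extension are torsion.
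\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and notation}

Fix a prime $p$ and a finite extension $K$ of $\Qp$. We write $\Cp$ for the completion of an algebraic closure of $K$, $G_K$ for the absolute Galois group, $\chi$ for the cyclotomic character, $H_K$ for its kernel, and $\Gamma_K = G_K/H_K$. Throughout, $A$ is an affinoid $\Qp$-algebra, $E$ is a finite extension of $\Qp$, $G$ is a compact $p$-adic Lie group, and $\rho : G_K \to G$ is a continuous homomorphism. The main example is $G = \Gal(K_\infty/K)$ for a $p$-adic Lie extension $K_\infty/K$. Let $\calD = A \hot D(G,\Qp)$ be the algebra of $A$-valued locally analytic distributions on $G$, and let $\iota$ be its anti-involution $g \mapsto g^{-1}$.

Noncommutative Iwasawa theory, as in \cite{CFKSV} and \cite{FK}, relies on the fact that the Iwasawa cohomology of a Galois representation is a perfect complex over the Iwasawa algebra of $G$. Its local conditions at $p$ come from subrepresentations, which confines it to the ordinary (or Panchishkin) case. Pottharst \cite{P12,P13} removed this restriction in the cyclotomic tower, by using $(\phi,\Gamma)$-submodules over the Robba ring. These have no lattice, so the Iwasawa algebra has to be replaced by $\calD$. The required finiteness theorem for $G=\Gamma_K$ is due to Pottharst if $A$ is a field, and to Kedlaya, Pottharst and Xiao \cite{KPX} in families.

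Kedlaya and Pottharst \cite{KP} proposed to treat every $p$-adic Lie tower in this way, by twisting a $(\phi,\Gamma)$-module $M$ by the representation $\calD$ of $G_K$. This gives a complex $\RG_{\Iw}(M)$ of $\calD$-modules, and raises the problem of proving a finiteness theorem for it. If $G$ is abelian, one can apply \cite{KPX} on each affinoid of the character variety. Recently, Jain \cite{J} has extended the cyclotomic theorem to pseudorigid families, and Schneider and Steingart \cite{SS} have proved its analogue for $K$-analytic modules in the Lubin--Tate tower. Tong \cite{T20,T22} has studied multivariable and noncommutative deformations of $(\phi,\Gamma)$-modules. To our knowledge, perfectness over $\calD$ was not known for a general $G$, even for $A=\Qp$ and $M$ of rank one. We solve this problem for all $G$, $A$ and $M$ (theorem \ref{main} and proposition \ref{ranks}).

\begin{theoA}
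If $M$ is a $(\phi,\Gamma_K)$-module of rank $d$ over the Robba ring with coefficients in $A$, then $\RG_{\Iw}(M)$ is quasi-isomorphic to a complex $P^0 \to P^1 \to P^2$ of finitely generated projective $\calD$-modules. Moreover,
\begin{enumerate}
\item its formation commutes with base change in $A$ and in $G$;
\item $\RG_{\Iw}(M) \simeq \RHom_{\calD}(\RG_{\Iw}(M^*(1)),\calD)^\iota[-2]$;
\item if $A=E$, if $G$ is uniform and if $\rho$ is infinitely ramified, then $H^0_{\Iw}(M)=0$, $H^1_{\Iw}(M)$ has rank $d \cdot [K:\Qp]$, and $H^2_{\Iw}(M)$ is torsion.
\end{enumerate}
\end{theoA}

Theorem A gives perfect Selmer complexes, with a control theorem, over $p$-adic Lie extensions of number fields and with no ordinarity assumption (corollary \ref{selperf}). We use them to prove the following result (theorem \ref{falsetate}). Its ordinary counterpart is due to Hachimori and Venjakob \cite{HV}; see \cite{LZ} for a different construction of Selmer groups in the supersingular case.

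\begin{theoB}
Let $\calE/\QQ$ be an elliptic curve with good supersingular reduction at an odd prime $p$, and let $a \geq 2$ be an integer. For either eigenvalue of Frobenius, the cohomology groups of the analytic Selmer complex of $\calE$ along $\QQ(\mu_{p^\infty},a^{1/p^\infty})/\QQ(\mu_p)$ are torsion coadmissible $\calD$-modules.
\end{theoB}

The ring $\calD$ is a projective limit of noetherian Banach algebras $B_j$. Over each $B_j$, finiteness comes from the fact that Frobenius allows us to enlarge annuli of convergence. This gives no control as $j \to +\infty$, and a coadmissible $\calD$-module need not be finitely generated. The main point of the proof is to bound the cohomology at the prime ideals of $B_j$ independently of $j$, and to turn these bounds into global generators.

The algebraic criterion that does this is proved in \S\ref{secalg}. The twisted cohomology of $M$ is defined in \S\ref{seccoh}, and shown to be perfect over Banach algebras in \S\ref{secfin}. Duality and the Euler characteristic are the subject of \S\ref{secdual}. We prove theorem A in \S\ref{secmain} and theorem B in \S\ref{secsel}.

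\section{Complexes over distribution algebras}
\label{secalg}

Modules are right modules unless we say otherwise, and noetherian means left and right noetherian. A complex is \emph{perfect of amplitude $[a;b]$} if it is quasi-isomorphic to a complex of finitely generated projective modules placed in degrees $a,\hdots,b$.

We recall some facts from \S\S 4--5 of \cite{ST}. Let $G_0$ be an open normal uniform subgroup of $G$, let $h_1,\hdots,h_g$ be an ordered basis of $G_0$, and let $b_i=h_i-1$. For $r \in p^{\QQ}$ with $1/p<r<1$, the completion $D_r(G_0)$ of $D(G_0,\Qp)$ has the monomials $b_1^{n_1} \cdots b_g^{n_g}$ as an orthogonal basis. Its graded ring is a commutative polynomial ring over $\operatorname{gr} \Qp$ in the symbols of the $b_i$. In particular, $F \otimes D_r(G_0)$ is a domain for every finite extension $F/\Qp$. The algebra $D_r(G)$ is free of finite rank over $D_r(G_0)$ on both sides, $\Qp[G]$ is dense in it, and $\iota$ extends to it. We fix an increasing sequence $r_j \to 1$ and let $B_j = A \hot D_{r_j}(G)$, so that $\calD = \varprojlim B_j$.

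\begin{lemm}
\label{nullst}
The rings $B_j$ are noetherian, and their Krull dimension is bounded by an integer $\kappa$ independent of $j$. If $X \neq 0$ is a finitely generated $B_j$-module, then $X \neq X\MM$ for some maximal ideal $\MM$ of $A$.
\end{lemm}

\begin{proof}
Write $A$ as a quotient of a Tate algebra $T$ in $s$ variables, and let $\kappa=s+g$. Take a finite extension $F/\Qp$ whose value group contains the norms of the $b_i$, and let $\calA = F \otimes T \hot D_{r_j}(G_0)$. The reduction of the unit ball $\calA^\circ$ modulo $\MM_F$ is a commutative polynomial ring in $\kappa$ variables. Since $\calA^\circ$ is complete, the map sending a one-sided ideal $\mathfrak{a}$ of $\calA$ to the reduction of $\mathfrak{a} \cap \calA^\circ$ is strictly increasing. Hence $\calA$ is noetherian of Krull dimension at most $\kappa$. So is $F \otimes B_j$, which is finite over $\calA$, and so is $B_j$ by faithful flatness.

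We now use the affinoid Quillen lemma of Ardakov and Wadsley (\S 8 of \cite{AW}): over an almost commutative affinoid $F$-algebra whose reduction is commutative and Gorenstein, such as $\calA$, every endomorphism of a simple module is algebraic over $F$. Take a simple quotient of the $\calA$-module $F \otimes X$. Its annihilator in $T$ is a prime ideal containing a nonzero polynomial in each variable, so it is maximal. It contains the kernel of $T \to A$, and its image $\MM$ in $A$ satisfies $X \neq X\MM$.
\end{proof}

Let $B$ be a noetherian ring and let $\PP$ be a two-sided prime ideal of $B$. The Goldie quotient ring $Q_\PP$ of $B/\PP$ is simple artinian and flat over $B/\PP$. The \emph{dimension} of a $Q_\PP$-module is its length divided by that of $Q_\PP$. If $C$ is a perfect complex of $B$-modules, we let
\[ h^i_\PP(C) = \dim H^i(C \lot_B Q_\PP). \]
We need the following consequence of Stafford's noncommutative Forster--Swan theorem \cite{St}.

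\begin{theo}
\label{stafford}
Let $B$ be a noetherian ring of Krull dimension at most $\kappa$, let $X$ be a finitely generated $B$-module, and let $n$ be an integer. If $\dim X \otimes_B Q_\PP \leq n$ for every prime $\PP$, then $X$ can be generated by $n+\kappa+1$ elements.
\end{theo}

We say that a prime of $B_j$ is \emph{classical} if it contains a maximal ideal of $A$.

\begin{coro}
\label{classgen}
If $X$ is a finitely generated $B_j$-module and $\dim X \otimes Q_\PP \leq n$ for every classical prime $\PP$, then $X$ can be generated by $n+2\kappa+2$ elements.
\end{coro}

\begin{proof}
By theorem \ref{stafford}, it is enough to show that $\dim X \otimes Q_\PP \leq n+\kappa+1$ for every prime $\PP$. Let $B=B_j/\PP$. By lemma \ref{nullst}, there is an $\MM$ such that $\MM B \neq B$. The ideal $\MM B$ is generated by central elements, so it has the Artin--Rees property. Since $B$ is prime and noetherian, this implies that $\cap_k \MM^k B = 0$ (see \S 4.2 of \cite{MR}).

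Theorem \ref{stafford}, applied to $B_j/\MM B_j$, gives $n+\kappa+1$ elements of $X$ that generate $X/X\MM$. Let $X'$ be the quotient of $X$ by the submodule they generate, so that $X'=X'\MM$. If $X' \otimes Q_\PP \neq 0$, there is a nonzero map $X' \to Q_\PP$ and, after clearing denominators on the left, a nonzero map $X' \to B$. Its image lies in $\cap_k \MM^k B$, which is absurd.
\end{proof}

Recall that a finitely generated module over a noetherian Banach algebra has a canonical Banach topology, for which all submodules are closed (\S 2 of \cite{ST}). Recall also that $\varprojlim^1$ vanishes on a projective system of Banach spaces whose transition maps have dense image.

\begin{lemm}
\label{double}
Let $\{X_j\}$ be a projective system of $B_j$-modules such that $X_{j+1} \otimes_{B_{j+1}} B_j = X_j$. If each $X_j$ can be generated by $n$ elements, then there are $2n$ elements of $\varprojlim X_j$ that generate every $X_j$.
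\end{lemm}

\begin{proof}
Let $U_j \subset \mathrm{GL}_{2n}(B_j)$ be the group generated by the elementary matrices. If $y,y' \in X_j^n$ are two generating families, then each of the moves
\[ (y,0) \to (y,y') \to (0,y') \to (y',y') \to (y',0) \]
is given by an element of $U_j$. The rows $(y,0)$ therefore lie in a single $U_j$-orbit $O_j \subset X_j^{2n}$. The image of $O_{j+1}$ is contained in $O_j$, and it is dense in $O_j$ because the image of $U_{j+1}$ is dense in $U_j$.

We choose $v_j \in O_j$ inductively. By the open mapping theorem, there is an $\eps_j>0$ such that every row within $\eps_j$ of $v_j$ generates $X_j$. By density, we can choose $v_{j+1}$ so that $|v_{j+1}-v_j| \leq \min(\eps_i,1/(j+1))$ in $X_i^{2n}$ for all $i \leq j$. The sequence converges in each $X_i^{2n}$, and its limit is within $\eps_i$ of $v_i$.
\end{proof}

\begin{theo}
\label{criterion}
Let $\{C_j\}$ be a projective system of complexes of $B_j$-modules, with $\varprojlim^1_j C_j^i=0$ for all $i$, and let $C=\varprojlim C_j$. Assume that
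\begin{enumerate}
\item each $C_j$ is perfect of amplitude $[a;b]$, and $C_{j+1} \lot_{B_{j+1}} B_j \simeq C_j$;
\item $h^i_\PP(C_j)$ is bounded independently of $i$, $j$ and the classical prime $\PP$ of $B_j$.
\end{enumerate}
Then $C$ is a perfect complex of $\calD$-modules of amplitude $[a;b]$, and $C \lot_{\calD} B_j \simeq C_j$.
\end{theo}

\begin{proof}
Let $X_j=H^b(C_j)$. Top cohomology commutes with base change, so corollary \ref{classgen} and lemma \ref{double} give finitely many elements $x_1,\hdots,x_n$ of $\varprojlim X_j$ that generate every $X_j$. We argue by induction on $b-a$.

If $a=b$, then $X_j$ is projective. Let $Z_j$ be the kernel of $B_j^n \to X_j$. The sections of this map form a torsor under the Banach space $\Hom(X_j,Z_j) = Z_j \otimes_{B_j} X_j^*$. The formation of $Z_j$ and of $X_j^*$ commutes with base change, so the transition maps between these spaces have dense image. Their $\varprojlim^1$ vanishes, and there is a compatible system of sections. This is an idempotent $e \in \mathrm{M}_n(\calD)$ such that $X_j = eB_j^n$ for all $j$. Hence $C \simeq e\calD^n[-a]$.

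If $a<b$, we use the surjection $H^b(C) \to \varprojlim X_j$ to lift the $x_i$ to a map $\calD^n[-b] \to C$. The cones of the maps $B_j^n[-b] \to C_j$ have amplitude $[a;b-1]$, and satisfy all our assumptions. The theorem for these cones implies the theorem for $C$.
\end{proof}

\begin{rema}
For vector bundles on relative annuli, the passage from uniform to global generation is carried out in \S 2.1 of \cite{KPX}. The moves in lemma \ref{double} are those of Whitehead's lemma.
\end{rema}

\section{Cohomology with Banach coefficients}
\label{seccoh}

Let $I \subset \,]0;+\infty[$ be a closed interval with rational endpoints. Let $\Bt^I$ be the completion of $W(\OO_{\Cp^\flat})[1/p,1/[p^\flat]]$ for the norms $|\sum p^i [x_i]|_s = \max_i p^{-i}|x_i|^s$ with $s \in I$. We say that $I=[s;r]$ is \emph{wide} if $s<r/p$, and we then let $J = I \cap I/p = [s;r/p]$. The following facts can be found in \cite{FF} and \cite{KL15}.
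\begin{itemize}
\item The group $G_K$ acts continuously on $\Bt^I$, by isometries. The map $\phi : \Bt^I \to \Bt^{I/p}$ is bijective and $|\phi(x)|_s=|x|_{ps}$. If $x \neq 0$, then $s \mapsto \log |x|_s$ is finite and convex.
\item If $I_1$ meets $I_2$, then $0 \to \Bt^{I_1 \cup I_2} \to \Bt^{I_1} \oplus \Bt^{I_2} \to \Bt^{I_1 \cap I_2} \to 0$ is exact.
\item If $I$ is wide, then $\phi-1 : \Bt^I \to \Bt^J$ is surjective with kernel $\Qp$.
\item Fontaine's element $t$ satisfies $\phi(t)=pt$ and $g(t)=\chi(g)t$. Its zeroes are simple and form one $\phi$-orbit. Thus $\Bt^I/t \simeq \Cp^\nu$ equivariantly, with $\nu \leq 3$ if $I=[r/p^2;r]$.
\end{itemize}

Let $\calR_A$ be the Robba ring of $K$ with coefficients in $A$, and let $M$ be a $(\phi,\Gamma_K)$-module of rank $d$ over $\calR_A$, as in \S 2.2 of \cite{KPX}. All our intervals are taken close enough to $0$ for $M$ to give a finite projective module $M^I$ over the ring $\calR_A^I \subset \Bt^I \hot A$ of functions on the corresponding annulus.

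Let $B$ be a Banach algebra with a continuous map from $A$ to its center and a continuous homomorphism $\rho : G_K \to B^\times$, for example $B=B_j$. Let $N$ be a Banach left $B$-module, normed so that $|bx| \leq |b||x|$. The group $G_K$ acts on $N$ through $\rho$, and diagonally on
\[ \Mt^I(N) = M^I \otimes_{\calR_A^I} (\Bt^I \hot_{\Qp} N). \]
If $I$ is wide, we define, using continuous cochains,
\[ C(M,N) = \operatorname{Cone}\left( C^\bullet(G_K,\Mt^I(N)) \xrightarrow{\phi-1} C^\bullet(G_K,\Mt^J(N)) \right)[-1]. \]
This complex is exact in $M$ and functorial in $N$. In particular, $C(M,B)$ is a complex of right $B$-modules. Note that short exact sequences of $\Qp$-Banach spaces split, so that they remain exact after taking $\hot_{\Qp} N$ or continuous cochains.

\begin{lemm}
\label{indep}
If $I \subset I'$ are wide, then restriction from $I'$ to $I$ induces a quasi-isomorphism between the two complexes $C(M,N)$.
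\end{lemm}

\begin{proof}
Write $X^I=\Mt^I(N)$. We have to show that
\[ 0 \to X^{I'} \xrightarrow{y \mapsto (y,\phi y-y)} X^I \oplus X^{J'} \xrightarrow{(y,z) \mapsto \phi y-y-z} X^J \to 0 \]
is exact. We can assume that only one endpoint of $I$ moves, by a factor at most $p$. If it is the left one, then $J' \subset I/p$, and the change of variable $z'=\phi y-z$ gives the Mayer--Vietoris sequence of $I'=I \cup J'$. If it is the right one, then $J' \subset I$, and $z'=\phi^{-1}(y+z)$ gives that of $I'=I \cup pJ'$.
\end{proof}

If $W$ is a finite dimensional representation of $G$, then $C(M,A \otimes W)$ computes the usual cohomology of $M \otimes \drig(W)$, see \cite{KP}. If $A=E$ and $M=\drig(V)$, then $\Mt^I(N)=\Bt^I \hot (V \otimes_E N)$, and we get a quasi-isomorphism
\begin{equation}
\label{etale}
C^\bullet(G_K,V \otimes_E N) \to C(\drig(V),N).
\end{equation}

The \emph{Iwasawa cohomology} of $M$ along $\rho$ is the complex of $\calD$-modules
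\[ \RG_{\Iw}(M) = \varprojlim_j C(M,B_j). \]

\begin{rema}
If $G=\Gamma_K$, this is the cohomology of the cyclotomic deformation of $M$. By theorem 4.4.8 of \cite{KPX}, it is computed by $\psi-1 : M \to M$ in degrees $1$ and $2$.
\end{rema}

\section{Finiteness over Banach algebras}
\label{secfin}

In this section, we adapt the Tate--Sen method of \cite{BC} and the Cartan--Serre argument of \cite{KL16} to our coefficients. For earlier uses of the latter over noncommutative Banach algebras, see \cite{Bo} and \cite{T22}.

Let $\St$ be either $\Cp$ or $\Bt^I$, and let $L/K$ be a finite Galois extension containing $\mu_{2p}$, so that $\Gamma_L \simeq \Zp$. Let $S_m=L(\mu_{p^m})$ in the first case. In the second case, let $S_m=S_m^I$ be the image under $\phi^{-m}$ of the ring of functions on the annulus $I/p^m$ for the Robba ring of $L$. For $m \gg 0$, it is the ring of functions on a closed annulus over a finite extension of $\Qp$, and $\phi(S_m^I) \subset S_m^{I/p}$. By \S 4.1 of \cite{BC} and proposition 1.1.12 of \cite{B08}, there is a constant $c>1$, independent of $L$, such that:
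\begin{itemize}
\item[(TS1)] if $H$ is open in $H_L$, there is an $\alpha \in \St^H$ with $|\alpha| \leq c$ and $\sum_{\tau \in H_L/H} \tau(\alpha)=1$;
\item[(TS2)] for $m \gg 0$, there is an $S_m$-linear and $\Gamma_L$-equivariant projector $R_m : \St^{H_L} \to S_m$ of norm at most $c$;
\item[(TS3)] for $m \gg 0$ and $\gamma \in \Gamma_L$ with $v_p(\chi(\gamma)-1) \leq m$, the map $\gamma-1$ has an inverse of norm at most $c$ on $\ker R_m$.
\end{itemize}
These operators extend to $\St \hot N$, for the action of $G_K$ on the first factor. Condition (TS1) implies as usual that $H^i(H_L,\St \hot N)=0$ for $i \geq 1$. By (TS3), an operator on $(\ker R_m \hot N)^n$ at distance $<1/c$ from $\gamma-1$ is invertible.

\begin{lemm}
\label{descent}
Let $B$ be a Banach algebra, let $U : G_K \to (\St \hot B)^\times$ be a continuous map with $U_{gh}=U_g \cdot g(U_h)$, and take $\eta>0$. If $L$ and then $m$ are large enough, there exists $e \in (\St \hot B)^\times$ such that $U'_g=e^{-1}U_g \, g(e)$ is trivial on $H_L$, and such that $U'_g \in S_m \hot B$ and $|U'_g-1| \leq \eta$ for all $g \in G_L$.
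\end{lemm}

\begin{proof}
Take $\eps>0$ with $c^3\eps \leq \eta$ and $c^5\eps<1$, and $L$ such that $|U_g-1| \leq \eps$ on $G_L$.

Suppose that $|U_h-1| \leq \theta \leq \eps$ on $H_L$. Take an open subgroup $H$ on which $|U_h-1| \leq \theta^2$, take $\alpha$ as in (TS1), and let $e=\sum_\tau \tau(\alpha)U_\tau$, where $\tau$ runs through representatives of $H_L/H$. We have $|e-1| \leq c\theta$, and the cocycle relation gives $|U_h h(e)-e| \leq c\theta^2$ for $h \in H_L$. By iterating, we make $U$ trivial on $H_L$. It then takes its values in $\St^{H_L} \hot B$, and $|U_g-1| \leq c\eps$ on $G_L$.

Let $\gamma$ generate $\Gamma_L$, let $v=(1-R_m)U_\gamma$, and let $x=(1-\gamma)^{-1}v$, so that $|x| \leq c|v| \leq c^3\eps$. The element $(1+x)^{-1}U_\gamma(1+\gamma x)$ is within $c^3\eps|x|$ of $U_\gamma-v=R_m(U_\gamma)$. This change of basis therefore multiplies $|v|$ by at most $c^5\eps$, and keeps $|U_g-1| \leq c^3\eps$ on $G_L$. By iterating, we get $v=0$.
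\end{proof}

The \emph{weight} of a continuous character $\delta : \Gamma_K \to E^\times$ is $\log \delta(g)/\log \chi(g)$, for $g$ of infinite order.

\begin{prop}
\label{sen}
Let $Y$ be a free $\Cp \hot B$-module of rank $d$, with a continuous action of $G_K$ that is $\Cp$-semilinear and $B$-linear. There is a finite Galois extension $F/K$, a basis of $Y$ with $F \otimes_{\Qp} B$-span $Y_F$, and a linear endomorphism $\nabla$ of $Y_F$, such that every $g \in G_K$ close to $1$ acts on $Y_F$ by $\exp(\log \chi(g) \cdot \nabla)$, and such that
\begin{enumerate}
\item $F \otimes_K Y^{G_K}$ injects into $Y_F^{\nabla=0}$;
\item if $\delta$ has weight $w$ and $|w| > \|\nabla\|$, then $H^i(G_K,Y \otimes_{\Qp} E(\delta))=0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply lemma \ref{descent}, with $\eta<1/c$, to $\mathrm{M}_d(B)$ and the cocycle of $Y$. This gives a basis, and we let $F=S_m$. The group $\Gamma_F$ acts linearly and continuously on $Y_F$, which defines $\nabla$. We have $Y^{H_L} = Y_F \oplus (\ker R_m \hot B)^d$, and $U'_\gamma \gamma-1$ is invertible on the second summand. Hence $Y^{G_K} \subset Y_F^{\nabla=0}$, and (1) follows from Galois descent for $Y^{G_F}$.

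Take $m' \gg m$, let $F'=S_{m'}$, and let $\gamma'$ generate $\Gamma_{F'}$. By (TS1), the cohomology of $G_{F'}$ is computed by $\delta(\gamma')U'_{\gamma'}\gamma'-1$ acting on $Y^{H_L} \otimes E$. This operator is invertible on the kernel of $R_{m'}$, since $\delta(\gamma')$ is close to $1$. On $F' \otimes_F Y_F \otimes E$, it is $\exp(\log \chi(\gamma')(\nabla+w))-1$, which is invertible for $m' \gg 0$ because $\nabla+w$ is. Since restriction to $G_{F'}$ is injective, this proves (2).
\end{proof}

We say that a Banach $B$-module is \emph{projective} if it is a topological direct summand of the module of null sequences in $B$. A map is \emph{compact} if it is a limit, for the operator norm, of maps that factor continuously through finite free $B$-modules.

\begin{lemm}
\label{cartan}
Let $f : X' \to X$ be a quasi-isomorphism between complexes of projective Banach $B$-modules in degrees $[a;b]$. If each $f^i$ is compact, then $X$ is continuously homotopy equivalent to a complex of finite projective $B$-modules in degrees $[a;b]$.
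\end{lemm}

\begin{proof}
By the open mapping theorem, the cone of $f$ is contractible, so $f$ has a homotopy inverse. Hence there is an $h$ such that $1-dh-hd$ is compact on $X$. We show that this property implies the conclusion, by induction on $b-a$.

On $X^b$, the map $dh$ is the sum of an invertible map and of a map that factors through some $B^n$. If $a=b$, then $dh=0$ and $X^b$ is a direct summand of $B^n$. If $a<b$, we get a surjection $X^{b-1} \oplus B^n \to X^b$, which splits. The cone of $B^n[-b] \to X$ is then the direct sum of a contractible complex and of a complex in degrees $[a;b-1]$. The latter inherits the above property, and we conclude by induction.
\end{proof}

\begin{theo}
\label{banach}
If $B$ and $N$ are as in \S\ref{seccoh}, then $C(M,B)$ is perfect of amplitude $[0;2]$, and $C(M,B) \lot_B N \to C(M,N)$ is a quasi-isomorphism.
\end{theo}

\begin{proof}
By restriction and corestriction, $C(M,N)$ is functorially a direct summand, in the derived category, of the same complex for $G_L$. We can therefore work with $G_L$, for any $L$ independent of $N$. Take wide intervals $I$ and $I'$ with $I$ in the interior of $I'$, a constant $c$ that works for $I$, $I'$, $J$ and $J'$, and $\eta<1/c$.

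Write $M^{I'}$ as the image of a projector $q$ of $(\calR_A^{I'})^n$. We extend the action of $\gamma \in \Gamma_K$ to this free module, by using $(1-q)\gamma$ on $\ker q$. The matrix $T_\gamma$ of the resulting semilinear map tends to $1$ as $\gamma \to 1$. Choose $L$ so large that $|T_\gamma-1| \leq \eta$ in $\mathrm{M}_n(\Bt^{I'} \hot B)$ for a generator $\gamma$ of $\Gamma_L$, and that lemma \ref{descent} applies to $\Bt^{I'}$ and $U_g=\rho(g)$. Let $m$, $e$ and $U'$ be given by that lemma, and let
\[ X^I(N) = M^I \otimes_{\calR_A^I} e \cdot (S_m^I \hot N) \subset \Mt^I(N), \]
and likewise for $I'$, $J$ and $J'$.

After multiplying by $e^{-1}$, the group $H_L$ acts on $\Mt^I(N)$ only through $\Bt^I$, so its higher cohomology vanishes. The invariants are the direct sum of $X^I(N)$ and of $M^I \otimes e(\ker R_m \hot N)$. On the second summand, $\gamma-1$ is a direct summand of the operator $T_\gamma U'_\gamma \gamma-1$ on $(\ker R_m \hot N)^n$, which is invertible by (TS3). Therefore $\RG(G_L,\Mt^I(N))$ is computed by $\gamma-1 : X^I(N) \to X^I(N)$.

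We check that $\phi$ respects these submodules. The element $u=e^{-1}\phi(e)$ of $\Bt^{J'} \hot B$ is fixed by $H_L$, and satisfies $\gamma(u) = (U'_\gamma)^{-1} u \, \phi(U'_\gamma)$. The element $x=(1-R_m)u$ satisfies the same equation. Hence $|(\gamma-1)x| \leq \eta|x|$, so that $x=0$ by (TS3), and $u \in S_m^{J'} \hot B$.

The complex $C(M,N)$ for $G_L$ is thus quasi-isomorphic, functorially in $N$, to the Koszul complex of $\phi-1$ and $\gamma-1$,
\[ X_I(N) = \left[ X^I(N) \to X^I(N) \oplus X^J(N) \to X^J(N) \right]. \]
The terms of $X_I(B)$ are projective Banach $B$-modules, and $X_I(N)=X_I(B) \hot_B N$. The restriction map $X_{I'}(B) \to X_I(B)$ is a quasi-isomorphism by lemma \ref{indep}. It is compact, because $S_m^{I'} \to S_m^I$ and $S_m^{J'} \to S_m^J$ are compact maps of $\Qp$-Banach spaces. Both claims now follow from lemma \ref{cartan}, since a continuous homotopy equivalence remains one after taking $\hot_B N$.
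\end{proof}

\section{Duality and the Euler characteristic}
\label{secdual}

In this section, $B=B_j$ for some $j$, and $M^\vee=M^*(1)$. The map $(b,b') \mapsto \iota(b)b'$ is invariant under the diagonal action of $G$. Cup product therefore gives a pairing
\[ C(M,B) \times C(M^\vee,B) \to C(\calR_{\Qp}(1),\Qp) \hot B. \]
The complex $C(\calR_{\Qp}(1),\Qp)$ computes $\RG(G_K,\Qp(1))$. Fix a continuous linear form on its term of degree $2$ that kills the coboundaries and induces the invariant map of local class field theory. We get a pairing with values in $B[-2]$, and hence a \emph{duality map}
\[ C(M,B) \to \RHom_B(C(M^\vee,B),B)^\iota[-2], \]
where $\iota$ is used to turn left modules into right modules. Let $\Phi(M)$ be its cone. Since the pairing is defined functorially on cochains, $\Phi$ sends short exact sequences to exact triangles.

We start with Galois representations. Let $A=E$ and $\Lambda=\OO_E\dcroc{G}$. Let $\Pi$ be either $G_K$ or, if $p$ is odd, the Galois group of the maximal extension of a number field unramified outside a finite set of places containing those above $p$ and $\infty$. Let $\Pi \to G$ be a continuous homomorphism, and let $T$ be a stable lattice in an $E$-linear representation $V$ of $\Pi$.

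\begin{lemm}
\label{fukato}
The complex $P=\RG(\Pi,T \otimes \Lambda)$ is perfect over $\Lambda$, and $P \lot_\Lambda N \simeq \RG(\Pi,V \otimes_E N)$ for every Banach left $B$-module $N$. If $\Pi=G_K$ and $M=\drig(V)$, then $\Phi(M)=0$ and $[C(M,B)] = -d[K:\Qp] \cdot [B]$ in $K_0(B)$.
\end{lemm}

\begin{proof}
By proposition 1.6.5 of \cite{FK}, $P$ is perfect. We have $P \lot_\Lambda Z \simeq \RG(\Pi,T \otimes Z)$ for every finite left $\Lambda$-module $Z$, as we see by resolving $Z$ by free modules of finite rank, since $\Lambda$ is noetherian and $\Pi$ has finite $p$-cohomological dimension. By taking direct limits, this holds for $Z=N^\circ/p^n$, where $N^\circ$ is a $G$-stable open bounded lattice of $N$. We then take the derived limit over $n$ and invert $p$.

Let $\Pi=G_K$. Local duality holds for $P$ (see 1.6.12 of \cite{FK}), and $[P]=-d[K:\Qp] \cdot [\Lambda]$. Indeed, both can be checked modulo the radical of $\Lambda$, where they become Tate's theorems for finite modules. We extend scalars to $B$ and use \eqref{etale}, which is compatible with cup products.
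\end{proof}

\begin{prop}
\label{point}
If $A=E$, then for every $M$ we have $\Phi(M)=0$, and $[C(M,B)] = -d[K:\Qp] \cdot [B]$ in $K_0(B) \otimes \QQ$.
\end{prop}

\begin{proof}
Let $\eps(M)=[C(M,B)]+d[K:\Qp] \cdot [B] \in K_0(B) \otimes \QQ$, which is additive in $M$. We say that $M$ is \emph{good} if $\Phi(M)=0$ and $\eps(M)=0$. This can be checked after a finite extension of $E$.

We normalize the degree of $(\phi,\Gamma)$-modules over $\calR_E$ so that its set of values is $\ZZ$ and $\deg(t\calR_E)>0$. A module is semistable if no nonzero submodule has a smaller slope. By Kedlaya's theorem \cite{Ke}, every module has a filtration with semistable quotients of increasing slopes, and the semistable modules of slope $0$ are the $\drig(V)$. These are good by lemma \ref{fukato}.

We first find one good module of positive degree. Let $\nabla$ be the operator attached to $Y=\Cp \hot D_{r_j}(G)$ by proposition \ref{sen}. After enlarging $E$, there is a character $\delta : \Gamma_K \to \OO_E^\times$ whose weight $w$ satisfies $|w|>\|\nabla\|$. Let $M_0=\drig(E(\delta))$. The cone of $C(tM_0,B) \to C(M_0,B)$ is built from copies of $\RG(G_K,Y \otimes E(\delta))$. The cone of $C(M_0^\vee,B) \to C((tM_0)^\vee,B)$ is built from copies of $\RG(G_K,Y \otimes E(\delta^{-1}))$. Both are acyclic by proposition \ref{sen}. Since $M_0$ is good, so is $tM_0$.

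We now use an extension argument of Liu \cite{Li}. Let $\Delta$ be of rank $1$ and degree $-1$. We claim that if the slopes of $M$ are $\geq 0$ and $n=\deg M$, then $\eps(M)=-n \cdot \eps(\Delta)$, and $\Phi(M)$ is a successive extension of $n$ copies of $\Phi(\Delta)[-1]$. By induction on $n$ and the slope filtration, we can assume that $M$ is semistable and $n \geq 1$. The Euler characteristic formula of \cite{Li} gives $H^1(M \otimes \Delta^*) \neq 0$, so there is a nonsplit extension
\[ 0 \to M \to M' \to \Delta \to 0. \]
Let $M''$ be a submodule of $M'$. Its image in $\Delta$ has degree $\geq -1$, with equality only if it is all of $\Delta$. In that case $M'' \cap M \neq 0$, since the extension is not split, and so $\deg(M'' \cap M) \geq 1$. In every case, $\deg M'' \geq 0$. Hence $M'$ has slopes $\geq 0$ and degree $n-1$, and the claim follows.

Apply the claim to $tM_0$. We get $\eps(\Delta)=0$. We also get $\Phi(\Delta)=0$, since a successive extension of $n \geq 1$ copies of a nonzero bounded complex has nonzero top cohomology. Every module with slopes $\geq 0$ is therefore good, and in particular $\Delta^*$ is good. If $M$ is semistable of degree $n<0$, the dual of the above construction is an extension $0 \to \Delta^* \to M' \to M \to 0$ where $M'$ has slopes $\leq 0$ and degree $n+1$. By induction on $-n$, all modules with slopes $\leq 0$ are good. The slope filtration finishes the proof.
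\end{proof}

\begin{coro}
\label{duality}
We have $\Phi(M)=0$ for every affinoid algebra $A$ and every $M$.
\end{coro}

\begin{proof}
By theorem \ref{banach}, $\Phi(M)$ is perfect, and $\Phi(M) \lot_B B/\MM B = \Phi(M/\MM M)$ for every maximal ideal $\MM$ of $A$. This is zero by proposition \ref{point}. If $\Phi(M) \neq 0$, its top cohomology group $X$ therefore satisfies $X=X\MM$ for all $\MM$, which contradicts lemma \ref{nullst}.
\end{proof}

\section{The complex $\RG_{\Iw}(M)$}
\label{secmain}

We now prove the uniform bounds needed for theorem \ref{criterion}. The first step is a convexity argument; compare with proposition 3.3 of \cite{B20}, which bounds the eigenvalues of $\phi$ on the usual Robba ring. We take $I=[r/p^2;r]$.

\begin{lemm}
\label{convex}
There is an integer $k=k(M) \geq 1$ such that $\phi-1 : t^k\Mt^I(N) \to t^k\Mt^J(N)$ is injective for every maximal ideal $\MM$ of $A$ and every $A/\MM$-Banach space $N$.
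\end{lemm}

\begin{proof}
By using an orthogonal basis of $N$, we can assume that $N=E=A/\MM$. Embed $M$ as a direct summand of a free module on the annulus $]0;r]$, and let $u(y)$ be the vector of coordinates of $y$. Since $\phi^*M \simeq M$, there are matrices $P$ and $P'$ over $\calR_A^J$ such that $u(\phi y)=P \cdot \phi(u(y))$ and $\phi(u(y))=P' \cdot u(\phi y)$. Their images over $\Bt^J \otimes E$ have norm at most $p^\lambda$, for some $\lambda \geq 0$ independent of $\MM$.

Suppose that $y \neq 0$ and that $t^k y$ is fixed by $\phi$, so that $\phi(y)=p^{-k}y$. The function $f(s)=\log_p |u(y)|_s$ is convex on $I$, and $|f(ps)-f(s)-k| \leq \lambda$ if $s \in J$. Convexity gives
\[ p(k-\lambda) \leq p \left( f(r/p)-f(r/p^2) \right) \leq f(r)-f(r/p) \leq k+\lambda. \]
This is impossible if $k>3\lambda$.
\end{proof}

\begin{prop}
\label{bound}
The numbers $h^i_\PP(C(M,B_j))$ are bounded independently of $j$ and of the classical prime $\PP$ of $B_j$.
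\end{prop}

\begin{proof}
Let $\MM \subset \PP$ be a maximal ideal of $A$ and let $B=B_j/\PP$, which is a Banach $A/\MM$-algebra. By theorem \ref{banach} and the flatness of $Q_\PP$ over $B$, we have $h^0_\PP = \dim H^0(C(M,B)) \otimes_B Q_\PP$. We filter $H^0(C(M,B))$ by the $H^0(C(t^iM,B))$ for $0 \leq i \leq k$. The last one is zero by lemma \ref{convex}. The $i$-th quotient injects into the $G_K$-invariants of $t^i\Mt^I(B)/t^{i+1}\Mt^I(B)$, and this module is the direct sum of at most three free $\Cp \hot B$-modules $Y$ of rank $d$, each stable under $G_K$. By proposition \ref{sen}, $F \otimes_K Y^{G_K}$ injects into $(F \otimes_{\Qp} B)^d$ for some $F$. The field $F$ depends on $j$ and $\PP$, but its degree cancels:
\[ \dim Y^{G_K} \otimes_B Q_\PP \leq d \cdot [F:\Qp]/[F:K] = d \cdot [K:\Qp]. \]
Hence $h^0_\PP(C(M,B_j)) \leq 3d[K:\Qp] \cdot k(M)$.

By corollary \ref{duality}, $h^2_\PP(C(M,B_j)) = h^0_{\iota(\PP)}(C(M^\vee,B_j)) \leq 3d[K:\Qp] \cdot k(M^\vee)$. Finally, proposition \ref{point} applied to $M/\MM M$ gives $h^1_\PP=h^0_\PP+h^2_\PP+d[K:\Qp]$.
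\end{proof}

\begin{theo}
\label{main}
The complex $\RG_{\Iw}(M)$ is perfect over $\calD$, of amplitude $[0;2]$. Moreover,
\begin{enumerate}
\item $\RG_{\Iw}(M) \lot_{\calD} N \simeq C(M,N)$ if $N$ is a Banach left module over some $B_j$;
\item given continuous homomorphisms $A \to A'$ and $G \to G'$, with corresponding algebra $\calD'$, the complex $\RG_{\Iw}(M) \lot_{\calD} \calD'$ is the Iwasawa cohomology of $M \hot_A A'$ along $G_K \to G'$;
\item $\RG_{\Iw}(M) \simeq \RHom_{\calD}(\RG_{\Iw}(M^\vee),\calD)^\iota[-2]$.
\end{enumerate}
\end{theo}

\begin{proof}
The terms of the complexes $C_j=C(M,B_j)$ are Banach spaces, and the transition maps have dense image. The two assumptions of theorem \ref{criterion} hold by theorem \ref{banach} and proposition \ref{bound}. So $\RG_{\Iw}(M)$ is represented by a complex $P$ of finite projective $\calD$-modules in degrees $[0;2]$, and $P \otimes_{\calD} B_j \simeq C_j$. Item (1) now follows from theorem \ref{banach}. If we write $\calD'=\varprojlim B'_i$, each map $\calD \to B'_i$ factors through some $B_j$, and (2) is the limit of (1) for $N=B'_i$. The pairings of \S\ref{secdual} are compatible as $j$ varies, and (3) is the limit of corollary \ref{duality}.
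\end{proof}

Assume from now on that $A=E$. The algebra $\calD$ is then Fr\'echet--Stein \cite{ST}, so that the $B_j$ are flat over $\calD$ and the cohomology groups of a perfect complex are coadmissible. By lemma \ref{fukato}, $\RG_{\Iw}(\drig(V))$ is the extension of scalars to $\calD$ of the usual complex $\RG(G_K,T \otimes \Lambda)$.

If $G$ is uniform, we take $G_0=G$. The ring $B_j$ is then a domain, and its skew field of fractions contains that of $B_{j+1}$. If $C$ is perfect over $\calD$, the number $h^i_{(0)}(C \lot_{\calD} B_j)$ is therefore independent of $j$. It is the \emph{rank} of $H^i(C)$, and \emph{torsion} means of rank $0$.

\begin{prop}
\label{ranks}
If $G$ is uniform and the image of inertia under $\rho$ is infinite, then $H^0_{\Iw}(M)=0$, $H^1_{\Iw}(M)$ has rank $d \cdot [K:\Qp]$, and $H^2_{\Iw}(M)$ is torsion.
\end{prop}

\begin{proof}
By corollary \ref{duality} and proposition \ref{point}, it is enough to show that $H^0(C(M,B_j))=0$ for all $M$ and all large $j$. Let $V_0$ be the sum of a faithful representation of $G$ and of the trivial one, and take $r=r_j$ so large that $D_r(G)$ acts on $V_0$. Let $Y=\Cp \hot D_r(G)$. By the filtration used for proposition \ref{bound}, we need to show that $(W \otimes_{\Cp} Y)^{G_K}=0$ for every finite dimensional semilinear $\Cp$-representation $W$ of $G_K$.

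The operator $\nabla$ of $Y$ is left multiplication by some $\theta \in F \otimes D_r(G)$. In proposition \ref{sen} for $W \otimes Y$, we can use the tensor product of the bases given by lemma \ref{descent} for $W$ and $Y$. The invariants are then killed by $\nabla_W \otimes 1+1 \otimes \theta$. After enlarging $F$, this operator is triangular, with diagonal entries of the form $w+\theta$ where $w \in F$. Since $F \otimes D_r(G)$ is a domain, it is injective unless $\theta \in F$.

Suppose that $\theta \in F$. By specializing along $D_r(G) \to \operatorname{End}(V_0)$, we find that the Sen operator of $V_0$ is the scalar $\theta$. This scalar is $0$, since $V_0$ contains the trivial representation. By Sen's theorem \cite{Se}, inertia then acts on $V_0$ through a finite quotient, contrary to our assumption.
\end{proof}

\section{Application to Selmer complexes}
\label{secsel}

In this section, $p$ is odd and $A=E$. Let $F$ be a number field, let $\Sigma$ be a finite set of places containing those above $p$ and $\infty$, and let $G_{F,\Sigma} \to G$ be a continuous homomorphism. Let $V$ be an $E$-linear representation of $G_{F,\Sigma}$. For each $v \mid p$, we choose a saturated $(\phi,\Gamma)$-submodule $M_v^+$ of $\drig(V|_{G_{F_v}})$, with quotient $M_v^-$. Following \cite{P13}, we let
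\[ \Sel(N) = \operatorname{Cone}\Big( C^\bullet(G_{F,\Sigma},V \otimes_E N) \to \bigoplus_{v \mid p} C(M_v^-,N) \Big)[-1], \]
where the map is given by \eqref{etale}. We impose no condition at the other places of $\Sigma$. The \emph{analytic Selmer complex} is $\Sel(\calD)=\varprojlim_j \Sel(B_j)$.

\begin{coro}
\label{selperf}
The complex $\Sel(\calD)$ is perfect over $\calD$. Its formation commutes with base change in $G$, and $\Sel(\calD) \lot_{\calD} N \simeq \Sel(N)$ for every Banach left module $N$ over some $B_j$, in particular for every finite dimensional representation of $G$.
\end{coro}

\begin{proof}
Use lemma \ref{fukato} for the global term, and theorem \ref{main} for the local terms.
\end{proof}

Now let $\calE$ and $a$ be as in theorem B. Let $F=\QQ(\mu_p)$, let $v$ be its place above $p$, and let $\Sigma$ contain the places dividing $a$ or the conductor of $\calE$. The group
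\[ G=\Gal(\QQ(\mu_{p^\infty},a^{1/p^\infty})/F) \simeq \Zp \rtimes (1+p\Zp) \]
is uniform. Let $\tau$ generate the normal subgroup $\Zp$, and let $\Gamma=1+p\Zp$ be the quotient. Take $V=E \otimes V_p(\calE)$, where $E$ contains the eigenvalues of $\phi$ on $\dcris(V_p(\calE))$. Each of the two eigenlines corresponds to a saturated rank one submodule $M^+$ of $\drig(V)$, by \cite{B08b}. The eigenvalues have valuation $-1/2$, so by weak admissibility neither line is $\Fil^0$. We use either of these submodules, restricted to $F_v$, as our local condition.

\begin{lemm}
\label{kato}
If $\xi$ is a character of $\Gamma$ of large enough finite order, then $\Sel(\xi)$ is acyclic.
\end{lemm}

\begin{proof}
We extend scalars to a field containing the values of $\xi$. By Rohrlich's theorem \cite{Ro}, $L(\calE,\xi',1) \neq 0$ for all but finitely many Dirichlet characters $\xi'$ of $p$-power conductor. By corollary 14.3 of \cite{Ka}, the $\xi'$-part of the Selmer group of $\calE$ is then finite. Hence the Bloch--Kato group $H^1_f(F,V(\xi))$ vanishes if the order of $\xi$ is large. Decomposition groups of finite places are open in $\Gamma$, so we can also assume that $V(\xi)$ and $V(\xi^{-1})$ have no invariants at the finite places of $\Sigma$. The local cohomology of $V(\xi)$ then vanishes at those places other than $v$.

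The rank one modules $M^\pm(\xi)$ are ramified twists of crystalline modules. They therefore have $\dcris=0$ and $H^0=H^2=0$, and $\dim H^1=p-1$. Since $\Fil^0 \ddr(M^+(\xi))=0$, the Bloch--Kato exponential $\ddr(M^+(\xi)) \to H^1(M^+(\xi))$ of \cite{Na} is injective, and hence bijective. The image of $H^1(M^+(\xi))$ in $H^1(F_v,V(\xi))$ is thus contained in $H^1_f$.

It follows that $H^0$ and $H^3$ of $\Sel(\xi)$ vanish, and that its $H^1$ injects into $H^1_f(F,V(\xi))=0$. The global term and the local term both have Euler characteristic $-(p-1)$, so that $H^2$ vanishes as well.
\end{proof}

\begin{theo}
\label{falsetate}
The groups $H^i(\Sel(\calD))$ are torsion coadmissible $\calD$-modules.
\end{theo}

\begin{proof}
They are coadmissible by corollary \ref{selperf}. Fix $\xi$ as in lemma \ref{kato}, and $j$ so large that $\xi$ extends to $B=B_j$. Let $C=\Sel(B)$ and $\omega=\tau-1$. The conjugates of $\omega$ under $G$ are unit multiples of $\omega$ in $\Zp\dcroc{\omega}$, so that $\omega B=B\omega$. The orthogonal basis of \S\ref{secalg}, for an ordered basis of $G$ starting with $\tau$, shows that $\cap_k \omega^k B=0$ and that $\overline{B}=B/\omega B$ is the commutative domain $E \otimes D_{r_j}(\Gamma)$.

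By corollary \ref{selperf} and lemma \ref{kato}, the perfect complex $C \lot_B \overline{B}$ is acyclic at one maximal ideal of $\overline{B}$. Its cohomology is therefore torsion over $\overline{B}$. Let $X=H^i(C)$. Since $X/X\omega$ injects into $H^i(C \lot_B \overline{B})$, it is torsion over $\overline{B}$ as well.

If $X$ is not torsion over $B$, there is a nonzero $B$-linear map $X \to B$. After dividing it on the left by a power of $\omega$, we can assume that its image is not contained in $\omega B$. We get a nonzero map $X/X\omega \to \overline{B}$, which is a contradiction.
\end{proof}

\begin{rema}
The module $H^2(\Sel(\calD))$ plays the role of the Pontryagin dual of the Selmer group. For the cyclotomic analogue of theorem \ref{falsetate}, see \cite{P12}.
\end{rema}

\end{document}
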